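\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}\newcommand{\Cp}{\mathbb C_p}
\newcommand{\vp}{\varphi}\newcommand{\T}{\mathfrak T}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}\newcommand{\bK}{\mathbf K}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}
\newcommand{\DdR}{\mathbb D_{\rm dR}}\newcommand{\Dcris}{\mathbb D_{\rm cris}}
\newcommand{\BdR}{\mathbb B_{\rm dR}^+}\newcommand{\Ainf}{\mathbb A_{\rm inf}}
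\DeclareMathOperator{\Tam}{Tam}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Tamagawa numbers over the cyclotomic tower]{An asymptotic formula for the Tamagawa numbers of a de Rham representation over the cyclotomic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded factor, the Tamagawa numbers of an arbitrary de Rham representation over the layers of the cyclotomic tower of an arbitrary $p$-adic field. The leading term of their valuation depends only on the Hodge--Tate weights. The next term is given by a Breuil--Kisin--Fargues module attached to the Hodge--Tate decomposition. This replaces the upper bounds of Laurent and Lei for crystalline representations by an asymptotic equality.
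\end{abstract}

\maketitle

\section{Introduction}

The local Tamagawa number at $p$ of Bloch and Kato \cite{BK} (see also \cite{FPR}) compares a lattice in the tangent space of a $p$-adic representation with the integral structure that comes from Galois cohomology. This article determines how it grows in the cyclotomic tower.

Let $p$ be any prime and $F$ any finite extension of $\Qp$. Put $F_n=F(\mu_{p^n})$ and $d_n=[F_n:\Qp]$. Let $T$ be a stable $\Zp$-lattice in a de Rham representation $V$ of $G_F$. Choose an $\cO_F$-lattice $\cL$ in $t(V)=\DdR(V)/\Fil^0$, and let $\omega$ and $\omega_n$ be bases of $\det_{\cO_F}\cL$ and $\det_{\Zp}(\cO_{F_n}\otimes_{\cO_F}\cL)$.

For $F$ unramified and $V$ crystalline, Laurent \cite{laurent} gave an upper bound of order $np^n$ for $v_p(\Tam_{F_n,\omega_n}(T))$. Lei \cite{lei} gave an upper bound of order $p^n$, assuming in addition that $p$ is odd, that $V$ is in the Fontaine--Laffaille range, and that two further conditions on the Frobenius eigenvalues and on torsion hold. We prove the following. The cyclotomic character has Hodge--Tate weight $1$.

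\begin{theorem}\label{thm:main}
Let $r_1,\dots,r_{d'}$ be the Hodge--Tate weights of $V$ that are $\ge1$, with multiplicity, and let $\eta(T,\omega)\in\QQ$ be as in Definition~\ref{def:eta}. There exists $\lambda\in\QQ$ such that
\[
v_p\big(\Tam_{F_n,\omega_n}(T)\big)=d_n\Big(\eta(T,\omega)-\sum_{j=1}^{d'}\Big[(r_j-1)\Big(n-\frac1{p-1}\Big)+v_p\big((r_j-1)!\big)\Big]\Big)+\lambda n+O(1).
\]
Moreover, $\lambda=0$ under the following hypothesis.

\smallskip\noindent
\underline{\textbf{\upshape(H.eigen)}} For all $n$, the $\Qp$-linear operator $\vp$ on $\mathbb D_{\rm st}(V|_{G_{F_n}})$ has no eigenvalue in $p^{\mathbb Z}$.
\end{theorem}

For $F$ unramified and $V$ crystalline, (H.eigen) is the hypothesis of the same name in \cite{lei}. The term $\lambda n$ is needed in general, since $\lambda=1$ for $T=\Zp(-1)$. We do not determine the bounded term, which need not converge (Remark~\ref{rk:lei}).

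The paper is organized as follows. In \S\ref{S:notation} we define $\eta(T,\omega)$ and recall the results that we use. On a $(\vp,\Gamma)$-module, the dual exponential map is a differential operator, and its leading term is a Hodge--Tate projection. In \S\ref{S:lattices} we use a slope filtration to control the lattices cut out by this projection. In \S\ref{S:psi} we study $\psi-1$ on these lattices, uniformly in $n$. In \S\ref{S:exp} we pass from the leading term to the dual exponential map itself, and in \S\ref{S:tam} we prove Theorem~\ref{thm:main}. We compare it with earlier work in \S\ref{S:compare}. For example, let $f$ be a newform of even weight $k<p$ and level prime to $p$, with $v_p(a_p)\ge1$, whose coefficients generate an extension of $\Qp$ of degree $e$. For $F=\Qp$ and $1\le j\le k-1$ we obtain
\begin{equation}\label{eq:modular}
v_p\big(\Tam_{F_n,\omega_n}(T_f(j))\big)=e\Big(\frac{(k-2)p^n}{p+1}-(j-1)p^{n-1}(np-n-1)\Big)+O(1).
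\end{equation}

Three ideas are taken from earlier work. Computing indices one layer at a time goes back to Kobayashi \cite{kobayashi} and Perrin-Riou \cite{PR}. Berger \cite{Ber05} used slopes of submodules of a $(\vp,\Gamma)$-module to study universal norms. Attaching an integral object to a lattice together with a subspace over $\Cp$ is due to Scholze--Weinstein \cite{SW} and Fargues.

\section{Notation}\label{S:notation}

\subsection{Power series and norms}
We write $\ll$ and $\asymp$ for inequalities up to constants that do not depend on $n$, on the levels $k$ and $\kappa$ below, or on the elements being estimated. The letter $c$ denotes a large integer with the same independence, which may change from line to line. For lattices $A,B$ in a $\Qp$-vector space, put $[A:B]=\len(A/A\cap B)-\len(B/A\cap B)$.

Let $\cR$ be the Robba ring over $\Qp$ in the variable $\pi$, let $\cR^{\rm int}$ be its subring of series with integral coefficients, and let $A^+=\Zp[[\pi]]$. They carry the usual operators $\vp$ and $\psi$. Put $t=\log(1+\pi)$ and $q_k=\vp^k(\pi)/\vp^{k-1}(\pi)$. The operators $\Pi_{\ge c}$ and $\Pi_{<c}$ keep the terms of degree $\ge c$ and $<c$ of a Laurent series. For a square matrix $B$, put $B_{(u)}=B\vp(B)\cdots\vp^{u-1}(B)$.

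For real $\kappa\ge2$, let $\rho_\kappa=p^{-1/(p^{\kappa-1}(p-1))}$, and let $\rho_\infty=1$. Thus the zeros of $q_k$ lie on $|\pi|=\rho_k$. We write $|\cdot|_\kappa$ for the Gauss norm of radius $\rho_\kappa$, extended to matrices by taking maxima. An interval $I$ of values of $\kappa$ also denotes the corresponding annulus, and $|\cdot|_I=\sup_{\kappa\in I}|\cdot|_\kappa$. We have
\[
|\vp(y)|_{\kappa+1}=|y|_\kappa,\qquad |q_k|_\kappa=\max(p^{-1},p^{-p^{k-\kappa}}),\qquad |t|_\kappa\asymp p^\kappa .
\]
The $\pi^i$ with $0\le i<p^u$ form an orthogonal basis over the image of $\vp^u$ for $|\cdot|_{\kappa+u}$, with norms in $[p^{-1},1]$. Hence
\begin{equation}\label{eq:digits}
y=\sum_{0\le i<p^u}(1+\pi)^i\vp^u(y_i)\quad\Longrightarrow\quad |y_i|_\kappa\le p\,|y|_{\kappa+u}.
\end{equation}
In particular $|\psi y|_\kappa\le p|y|_{\kappa+1}$. If $y$ is analytic on $[b,\infty)$ and $|y|_\infty\le1$, the three circles theorem gives
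\begin{equation}\label{eq:three}
\log|y|_\kappa\le p^{b-\kappa}\log|y|_b\qquad(\kappa\ge b).
\end{equation}

\subsection{De Rham representations and the invariant $\eta$}
Let $\T=\mathrm{Hom}(T,\Zp(1))$, of rank $d$. Choose a basis $v_1,\dots,v_d$ of $\DdR(\T)$ adapted to the Hodge filtration, with $v_j$ of degree $h_j$, and let $J=\{j:h_j\ge0\}$. The $v_j$ with $j\in J$ form a basis of the dual of $t(V)$, and the numbers $h_j+1$ with $j\in J$ are $r_1,\dots,r_{d'}$. We take $\bigwedge_{j\in J}v_j$ to be dual to $\omega$. The $t^{-h_j}v_j$ form a basis of $\T\otimes\BdR$, so we may define the Hodge--Tate projection
\[
\alpha:\T\otimes\BdR\to\Cp^J,\qquad \sum x_jt^{-h_j}v_j\mapsto(\theta(x_j))_{j\in J}.
\]
Let $\Xi=\ker\alpha$ and
\[
M=\{x\in\T\otimes\Ainf:\ \vp^k(x)\in\Xi\text{ for all }k\ge1\}.
\]
By Fargues' theorem \cite[Theorem 4.28]{BMS}, the pair $(\T,\Xi)$ comes from a finite free Breuil--Kisin--Fargues module. By \cite[Lemmas 3.23 and 4.26, Remark 4.29]{BMS}, that module is $\vp(M)$. So $M$ is free of rank $d$ over $\Ainf$, and $\vp^k(M)$ generates $\Xi$ for every $k\ge1$. Since $M\supset\vp^{-1}(\pi)\,\T\otimes\Ainf$, the image $\alpha(M)$ is a free $\cO_{\Cp}$-module of rank $d'$.

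\begin{defn}\label{def:eta}
We put $\eta(T,\omega)=v_p(\det\alpha(M))-\dfrac{d'}{p-1}\in\QQ$.
\end{defn}

Multiplying $\omega$ by $x\in F^\times$ adds $d_nv_p(x)$ to both sides of Theorem~\ref{thm:main}. So we are free to change the adapted basis.

\begin{lem}
It suffices to prove Theorem~\ref{thm:main} for $F=\Qp$.
\end{lem}
\begin{proof}
Let $\tilde T$ be the induction of $T$ to $G_{\Qp}$, and let $\tilde\omega$ be a basis of $\det_{\Zp}\cL$. Induction preserves (H.eigen) and multiplies the multiplicities of the weights by $[F:\Qp]$. Let $\delta$ be half the valuation of the discriminant of $F$.

For large $n$ we have $F\otimes\Qp(\mu_{p^n})=F_n^g$ with $g$ fixed. The different of $F_n/\Qp(\mu_{p^n})$ has valuation $O(p^{-n})$ by \cite[\S3.2]{tate}. So $\cO_F\otimes\Zp[\mu_{p^n}]$ has colength $\phi(p^n)\delta+O(1)$ in $\cO_{F_n}^g$. Shapiro's lemma now gives
\[
v_p\big(\Tam_{\Qp(\mu_{p^n}),\tilde\omega_n}(\tilde T)\big)=g\,v_p\big(\Tam_{F_n,\omega_n}(T)\big)+\phi(p^n)d'\delta+O(1).
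\]
The module $M$ of $\tilde T$ is the direct sum of the conjugates of that of $T$. The map $\cL\otimes_{\Zp}\cO_{\Cp}\to\bigoplus_\sigma\cL\otimes_{\cO_F,\sigma}\cO_{\Cp}$ has determinant of valuation $d'\delta$. Hence $\eta(\tilde T,\tilde\omega)=[F:\Qp]\eta(T,\omega)+d'\delta$. As $gd_n=[F:\Qp]\phi(p^n)$, the formula for $\tilde T$ implies the formula for $T$.
\end{proof}

\subsection{$(\vp,\Gamma)$-modules and the dual exponential map}\label{S:phigamma}
From now on $F=\Qp$. Let $\Gamma=\mathrm{Gal}(F_\infty/F)$ and $\Gamma_k=\mathrm{Gal}(F_\infty/F_k)$, and let $\chi$ be the cyclotomic character. Let $\tr_k:F_\infty\to F_k$ be the normalized trace. Put $W_k=F_k^J$ and $W_k^\circ=\cO_{F_k}^J$. A superscript ``new'' denotes the kernel of $\tr_{k-1}$, so that $W_k^\circ=W_{k-1}^\circ\oplus W_k^{\circ,\rm new}$ for $k\ge2$. If $L$ is a lattice in a subspace $W$ of $W_k$, put $\ind L=[W\cap W_k^\circ:L]$.

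Let $D^\dagger$ be the $(\vp,\Gamma)$-module of $\T$ over $\cR^{\rm int}$ \cite{CC98}, and let $D=\cR\otimes D^\dagger$. We write $D^I$ for its sections over an annulus $I$ close enough to the boundary. For large $k$, the map $\iota_k=\vp^{-k}$ sends $\pi$ to $\zeta_{p^k}\exp(t/p^k)-1$ and identifies $F_k[[t]]\otimes D^{[k,k]}$ with $\bigoplus_jF_k[[t]]\,t^{-h_j}v_j$ \cite[\S5]{Ber02}. If $\iota_k(x)=\sum x_j(t)t^{-h_j}v_j$, we define elements of $W_k$ by
\[
\alpha_k(x)=(x_j(0))_{j\in J}=\alpha(\iota_kx),\qquad \beta_k(x)=(\text{coefficient of $t^{h_j}$ in }x_j)_{j\in J}.
\]
We have $\alpha_{k+1}\vp=\alpha_k$ and $\alpha_k\psi=\tr_k\alpha_{k+1}$, and likewise for $\beta$. The map $\beta_k$ is $\Gamma$-equivariant. So is $\alpha_k$, once the $j$-th coordinate is twisted by $\chi^{-h_j}$.

Let $\bH=(D^\dagger)^{\psi=1}$. We use the following two known results.

\begin{theorem}[{\cite[\S\S I--IV]{CC99}}]\label{thm:CC}
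We have $\bH=H^1_{\rm Iw}(F,\T)$. For $n\ge2$ there are exact sequences
\[
0\to\bH_{\Gamma_n}\xrightarrow{\pr_n}H^1(F_n,\T)\to H^2_{\rm Iw}(F,\T)^{\Gamma_n}\to0,
\]
in which restriction induces the inclusions on the right, and $H^2_{\rm Iw}(F,\T)$ is finitely generated over $\Zp$. For large $n$, we have $\exp^*\circ\pr_n=p^{-n}\beta_n$ on $\bH$, in the basis $(v_j)_{j\in J}$.
\end{theorem}

\begin{theorem}[{Pottharst; see \cite[\S\S4.3--4.4]{KPX}}]\label{thm:KPX}
Let $\Delta$ be a $(\vp,\Gamma)$-module over $\cR$, let $l\ge2$, and let $\mathcal H$ be the distribution algebra of $\Gamma_l$. The spaces $\Delta^{\vp=1}$ and $\Delta/(\psi-1)$ are finite dimensional, and the latter is dual to $\Delta^*(1)^{\vp=1}$. The $\mathcal H$-module $\Delta^{\psi=1}/\Delta^{\vp=1}$ is free of rank $d_l\cdot\mathrm{rank}\,\Delta$. Finally, $D^{\psi=1}=\mathcal H\otimes_{\Zp[[\Gamma_l]]}\bH$.
\end{theorem}

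The operator $\psi$ enlarges annuli. So a solution of $(\psi-1)x=b$ is analytic on $[a,\infty)$ whenever $b$ is and the module is defined there.

\begin{lem}\label{lem:eigen}
Assume (H.eigen). If $\Delta[1/t]$ is a subquotient of $D[1/t]$, then $\Delta^{\vp=1}=0$ and $\Delta/(\psi-1)=0$.
\end{lem}
\begin{proof}
The module $\Delta$ is potentially semistable \cite{Ber02,Ber08}, so its $\mathbb D_{\rm st}$ over $F_k$ is a subquotient of that of $V^*(1)$. For large $k$, the finite dimensional space $\Delta^{\vp=1}$ embeds equivariantly in $F_k((t))\otimes\DdR(\Delta)$. If it is non-zero, it therefore contains some $x\ne0$ on which $\Gamma_k$ acts by a power $\chi^i$. Then $t^{-i}x$ is a crystalline period over $F_k$ with eigenvalue $p^{-i}$, contrary to (H.eigen). The same argument applies to $\Delta^*(1)$.
\end{proof}

\section{Lattices attached to the Hodge--Tate projection}\label{S:lattices}

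\subsection{The slope filtration}
Let $D'=\{x\in D:\alpha_k(x)=0\text{ for all }k\gg0\}$. This is a $(\vp,\Gamma)$-module with $tD\subset D'\subset D$ and $\det D'=t^{d'}\det D$ \cite[\S II.1]{Ber08}. By Kedlaya's theorem \cite[Theorem 1.7.1]{Ked08}, it has a unique filtration by saturated submodules $D'_{\le s}$ whose graded piece in degree $s$ is pure of slope $s$. A pure module of slope $s$ has a basis in which the matrix $B$ of $\vp$ is bounded and $p^{-su}B_{(u)}\in\GL(\cR^{\rm int})$ for some $u\ge1$.

Let $s_1\le\dots\le s_d$ be the slopes. As $D$ is \'etale, we have $s_j\ge0$ and $\sum s_j=d'$. Let $D_{\le s}$ be the saturation of $D'_{\le s}$ in $D$. It is $\Gamma$-stable, hence de Rham. We choose the basis $(v_j)$ so that, in addition, the $v_j$ with $s_j\le s$ span $\DdR(D_{\le s})$. Then $\alpha_k$ and $\beta_k$ map $D_{\le s}^{[k,k]}$ onto the span $W_{k,\le s}$ of the coordinates $j\in J$ with $s_j\le s$. Put
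\[
\Theta_\kappa=\mathrm{diag}\big(p^{\lfloor s_1\kappa\rfloor},\dots,p^{\lfloor s_d\kappa\rfloor}\big).
\]
This matrix also acts on $W_k$, through the coordinates in $J$.

The next lemma adapts \cite[Proposition 1.2.6]{Ked08} and the matrix factorizations of \cite[\S6]{Ked04}.

\begin{lem}\label{lem:bases}
There are an integer $m\ge2$, a number $a\in(m,m+1)$, a basis $\be$ of $D'$ and a basis $\bff$ of $D^\dagger$, which are bases of $D'$ and $D$ over $[a,\infty)$, with the following properties.
\begin{enumerate}[(i)]
\item The $\be_j$ with $s_j\le s$ span $D'_{\le s}$. The matrix $P'$ of $\vp$ in $\be$ is bounded, with diagonal blocks $B$ as above.
\item The matrix $E$ defined by $\be=\bff E$ is analytic on the open unit disc and invertible on $|\pi|\le\rho_a$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $D'_{<s}$ has a basis $\be'$ with bounded Frobenius matrix $A$. Lift a basis as above of the next graded piece to $\be''$, so that $\vp(\be'')=\be''B+\be'Y$. Fix a large $\kappa$. For large $c$, the map $w\mapsto\Pi_{\ge c}((Y+A\vp(w))B^{-1})$ is a contraction on the matrices that are analytic on $|\pi|\le\rho_\kappa$ and divisible by $\pi^c$. Indeed, $|\vp(w)|_\kappa\le(\rho_{\kappa-1}/\rho_\kappa)^c|w|_\kappa$. The fixed point $w$ extends to the open unit disc by its defining equation. Replacing $\be''$ by $\be''+\be'w$ replaces $Y$ by $Y+A\vp(w)-wB$, which is bounded. This gives (i) by induction.

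Let $\bff'$ be any basis of $D^\dagger$. Choose $m$ so large that $\be$, $\bff'$, the filtrations and the comparison isomorphisms are all defined over $[m,\infty)$. Choose $a$ with $\rho_a\in p^{\QQ}$. On the circle $|\pi|=\rho_a$, both $\be$ and $\bff'$ are bases of $D$. Along this circle, glue the free module on $\be$ over $|\pi|\le\rho_a$ to the free module on $\bff'$ over $\rho_a\le|\pi|\le\infty$. The resulting bundle on $\mathbb P^1$ is algebraic by rigid GAGA, so it has a basis $\bff''$ over $\mathbb A^1$. This basis satisfies (ii), and the transition matrices between $\bff'$ and $\bff''$ are bounded.

The $A^+$-module $N=\bff''A^+[1/p]^d\cap D^\dagger$ is finitely generated of rank $d$, and $N/p$ embeds in $D^\dagger/p$. So $N$ is free, and any basis $\bff$ of $N$ is as required.
\end{proof}

We identify elements of $D$ with their coordinate vectors in $\bff$, and write $\vp(\bff)=\bff P$.

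\begin{lem}\label{lem:growth}
For $\kappa\ge a$ and $u\ge0$ we have $|P_{(u)}^{\pm1}|_{\kappa+u}\ll1$, uniformly in $u$, and $|(E\Theta_\kappa)^{\pm1}|_\kappa\ll1$.
\end{lem}
\begin{proof}
The first bound follows by applying \eqref{eq:three} to each factor. In the same way, a product of $i$ consecutive Frobenius translates of $B^{-1}$, for $B$ a diagonal block of slope $s$, has norm $\ll p^{si}$.

Now let $u=\lfloor\kappa-a\rfloor$. We have $E=P_{(u)}\vp^u(E)(P'_{(u)})^{-1}$. Expand the block triangular product $(P'_{(u)})^{-1}$. Each term in its $j$-th column has fewer than $d$ off-diagonal factors, and involves only diagonal blocks of slope $\le s_j$. So the $j$-th column of $E$ has norm $\ll p^{s_j\kappa}$, that is, $|E\Theta_\kappa|_\kappa\ll1$. Finally $|\det E|_\kappa\asymp|t|_\kappa^{d'}\asymp|\det\Theta_\kappa|^{-1}$, which bounds the inverse.
\end{proof}

\subsection{The lattices $N_n$ and $L_n$}
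Let $N=\bff(A^+)^d$. Put
\[
N_n=\{x\in N:\alpha_k(x)=0\text{ for }m<k\le n\}\quad(n\ge m),\qquad L_n=\alpha_n(N_{n-1})\quad(n>m).
\]
Then $L_n\cong N_{n-1}/N_n$ is free of rank $d'$ over $A^+/q_n=\cO_{F_n}$. So $N_n$ has a basis $\bff U_n$, with $U_m=1$. The matrices $X_n=U_{n-1}^{-1}U_n$ and $q_nX_n^{-1}$ have entries in $A^+$. Define a matrix $P_n$ and a norm by
\[
\bff U_n=\vp(\bff U_{n-1})P_n,\qquad |x|_{\kappa,n}=|U_n^{-1}x|_\kappa .
\]
In the bases $\bff U_n$ and $\bff U_{n-1}$, the operator $\psi-1$ is
\begin{equation}\label{eq:coord}
y\mapsto\psi(P_ny)-X_ny .
\end{equation}

\begin{prop}\label{prop:norms}
\begin{enumerate}[(i)]
\item If $\kappa\ge n$, then $|x|_{\kappa,n}\asymp|x|_\kappa$. If $a\le\kappa\le n$, then $|x|_{\kappa,n}\asymp|\Theta_n^{-1}E^{-1}x|_\kappa$.
\item Let $a\le\kappa\le n$. For $x\in D_{\le s}^{[\kappa,\kappa]}$ we have $|x|_{\kappa,n}\ll p^{s(n-\kappa)}|x|_\kappa$. Every $x\in D^{[\kappa,\kappa]}$ is a sum, over the slopes $s$, of elements $x_s\in D_{\le s}^{[\kappa,\kappa]}$ with $|x_s|_\kappa\ll p^{-s(n-\kappa)}|x|_{\kappa,n}$.
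\item The matrices $P_n^{\pm1}$ are analytic on $[a+1,\infty)$, and $|P_n^{\pm1}|_\kappa\le p^{cp^{-\kappa}}$ there.
\end{enumerate}
\end{prop}
\begin{proof}
For $\kappa\ge n$ we have $|U_n|_\kappa\le1$ and $|U_n^{-1}|_\kappa\le\prod_{k\le n}|q_k|_\kappa^{-1}\le p^2$. The columns of $E$ and of $U_n$ generate the same module on $|\pi|\le\rho_n$. Hence $Q_n=\Theta_n^{-1}E^{-1}U_n$ and its inverse are analytic on this disc. By Lemma~\ref{lem:growth} they are $\ll1$ on its boundary, and so on the whole disc by the maximum principle. This proves (i).

Fix a basis of $D^{[a,\infty)}$ adapted to the $D_{\le s}$, and let $G$ be the matrix of its image under $\vp^{\lfloor\kappa-a\rfloor}$. By Lemma~\ref{lem:growth}, we have $|G^{\pm1}|_\kappa\ll1$ and $|R^{\pm1}|_\kappa\ll1$, where $R=G^{-1}E\Theta_\kappa$. The matrix $R$ is block upper triangular and the slopes increase, so $|\Theta_{n-\kappa}^{-1}R^{\pm1}\Theta_{n-\kappa}|_\kappa\ll1$ as well. By (i), $|x|_{\kappa,n}\asymp|\Theta_{n-\kappa}^{-1}G^{-1}x|_\kappa$. This proves (ii).

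Over $[a+1,\infty)$, both $\bff U_n$ and $\vp(\bff U_{n-1})$ are bases of the common kernel of $\alpha_{m+2},\dots,\alpha_n$. Both are also bases of $D^\dagger$. So $P_n^{\pm1}$ is analytic there, and $|P_n^{\pm1}|_\infty=1$. For $n\ge m+2$, the identity
\[
P_n=\vp(Q_{n-1})^{-1}\,\Theta_{n-1}^{-1}P'^{-1}\Theta_n\,Q_n
\]
and the triangularity of $P'$ give $|P_n^{\pm1}|_{a+1}\ll1$. Now (iii) follows from \eqref{eq:three}.
\end{proof}

Multiplying $\be$ and $\bff$ by $\pi^{-c}$ preserves Lemma~\ref{lem:bases} and multiplies $P^{-1}$ and every $P_n$ by $q_1^c$. So we may assume that
\begin{equation}\label{eq:small}
|P^{-1}|_{a+1}\le p^{-3}\quad\text{and}\quad|P_n|_{a+1}\le p^{-3}\quad\text{for all }n>m.
\end{equation}
For $z\in\bH$ this gives $|z|_a\le p^{-2}|z|_{a+1}\le p^{-2}\max(|z|_a,1)$. Hence $|z|_\kappa\le1$ for all $\kappa\ge a$.

\begin{prop}\label{prop:Ln}
We have $\ind L_n=d_n\,v_p(\det\alpha(M))+O(1)$. If $\bff$ is replaced by an arbitrary basis of $D^\dagger$ and $m$ is large, then $\ind L_n/d_n$ still tends to $v_p(\det\alpha(M))$.
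\end{prop}
\begin{proof}
The number $\ind L_n/d_n$ is the least valuation of a maximal minor of the matrix $\alpha_n(\bff U_{n-1})$. We have $\alpha_{n+1}(\bff U_n)=\alpha_n(\bff U_{n-1})P_n(\zeta_{p^{n+1}}-1)$. By Proposition~\ref{prop:norms}(iii), consecutive values of $\ind L_n/d_n$ differ by $O(p^{-n})$. So it is enough to prove the second assertion.

Let $\tilde B$ be the ring of overconvergent Witt vectors, with $p$ inverted, that corresponds to $[a,\infty)$. The norms $|\cdot|_\kappa$ and the inequality \eqref{eq:three} extend to it. For $k>m$ we have $|\theta\iota_k(y)|\le|y|_k$, and $q_k$ generates $\ker(\theta\iota_k)$ \cite[\S2]{Ber02}. Moreover, $\bff$ is a basis of $\T\otimes\tilde B$.

Let $\mathbf m$ be a basis of $M$, and write $\bff U_{n-1}=\vp^n(\mathbf m)G$. The element $\vp^{n-1}(\pi)$ kills both $N/N_{n-1}$ and $(\T\otimes\Ainf)/\vp^n(M)$. So the matrices $\vp^{n-1}(\pi)G^{\pm1}$ have entries in $\tilde B$, of norm $\ll1$ at $a$ and $\le1$ at $\infty$. For $m<k<n$, the map $\iota_k$ sends both $\bff U_{n-1}$ and $\vp^n(\mathbf m)$ to bases of $\Xi$. Hence $G^{\pm1}$ has entries in $\tilde B$, with $|G^{\pm1}|_a\ll p^n$ and $|G^{\pm1}|_\infty\le1$. By \eqref{eq:three}, $|G^{\pm1}|_n\to1$. The result follows from $\alpha_n(\bff U_{n-1})=\alpha(\mathbf m)\,\theta\iota_n(G)$.
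\end{proof}

Let $\cB$ be the space of bounded elements of $D^{[a,\infty)}$. For each $n$, it is a Banach space under
\[
\|x\|_n=\sup_{a\le\kappa\le\infty}|x|_{\kappa,n}.
\]

\begin{lem}\label{lem:interp}
Given $w_k\in\Theta_{n-k}W_k^\circ$ for $m<k\le n$, there is $x\in N[1/p]$ with $\alpha_k(x)=w_k$ for all these $k$ and $\|x\|_n\ll1$.
\end{lem}
\begin{proof}
We may assume that only one $w_k$ is non-zero. For $j\in J$, fix $x_j\in D_{\le s_j}^{[m+1,m+1]}$ such that $\alpha_{m+1}(x_j)$ is the $j$-th unit vector. Lift the coordinates of $w_k$ to $\tilde w_j\in p^{\lfloor s_j(n-k)\rfloor}\Zp[\pi]$, and put $x'=\sum\tilde w_j\vp^{k-m-1}(x_j)$. Then $\alpha_k(x')=w_k$, and $|x'|_{k,n}\ll1$ by Lemma~\ref{lem:growth} and Proposition~\ref{prop:norms}(ii).

The vector $q_kU_n^{-1}x'$ is analytic on $|\pi|=\rho_k$. It is congruent modulo $q_k$ to some $y\in p^{-c}\Zp[\pi]^d$. Then $x=U_ny/q_k$ lies in $N[1/p]$ and has the required values. Since $|q_k|_\kappa\ge p^{-1}$ for all $\kappa$, we have $\|x\|_n\le p^{c+1}$.
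\end{proof}

\section{Analysis of the equation $(\psi-1)x=b$}\label{S:psi}

Let $\cB_n\subset\cB$ be the common kernel of the $\alpha_k$ with $m<k\le n$. It consists of the $U_ny$ with $y$ bounded on $[a,\infty)$, and $(\psi-1)\cB_n\subset\cB_{n-1}$. For $n>m$, put
\[
Y_n=\{x\in\cB_n:\ |x|_\infty\le1,\ (\psi-1)x\in N\},\qquad C_n=N_{n-1}/(\psi-1)Y_n .
\]
Define an operator $g_n=1-U_n\Pi_{<0}U_n^{-1}\psi$ on $\cB$, where $\Pi_{<0}$ refers to the Laurent expansion on $|\pi|=\rho_a$.

\begin{lem}\label{lem:gn}
For $x\in\cB$ we have
\[
g_nx-x\in\cB_n,\qquad\|g_nx-x\|_n\le p^{-1}\|x\|_n,\qquad g_nx\equiv(1-\psi)x\bmod N[1/p].
\]
In particular $g_n$ is an isometric automorphism. Moreover $g_n(Y_n)=N_n$, we have $\|x\|_n\le1$ on $Y_n$, and $\alpha_{n+1}(Y_n)=L_{n+1}$.
\end{lem}
\begin{proof}
The first and third assertions are clear from the definition. The norms of a series with only negative terms decrease with the radius. So by \eqref{eq:small},
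\[
\|g_nx-x\|_n\le|\psi x|_{a,n}\le p|\psi x|_{a,n-1}\le p^2|P_n|_{a+1}|x|_{a+1,n}\le p^{-1}\|x\|_n .
\]
Let $x\in\cB_n$. Then $(\psi-1)x\in N[1/p]$ if and only if $g_nx\in N_n[1/p]$. In that case $\|x\|_n=\|g_nx\|_n=|g_nx|_\infty=|x|_\infty$. This gives $g_n(Y_n)=N_n$ and the bound on $Y_n$. For $x\in Y_n$ we have $\alpha_{n+1}(g_nx-x)\in pL_{n+1}$, so the last assertion follows from Nakayama's lemma.
\end{proof}

\begin{lem}\label{lem:gens}
The $\Zp$-module $C_n$ is generated by a bounded number of elements.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gn}, $Y_n$ and $N_n$ have the same image in $D^\dagger/p$. So $C_n/p$ is the cokernel of \eqref{eq:coord} on $\mathbb F_p[[\pi]]^d$. By Proposition~\ref{prop:norms}(iii), the reduction of $P_n^{-1}$ has a pole of order at most $c$. If $\pi^i$ divides $b$ and $i>c$, then $\pi^{i+1}$ divides $y=P_n^{-1}\vp(b)$, and \eqref{eq:coord} sends $y$ to $b$ modulo $\pi^{i+1}$. So the image contains $\pi^{c+1}\mathbb F_p[[\pi]]^d$. The lemma follows because $Y_n$ and $N_{n-1}$ are $p$-adically complete.
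\end{proof}

Put $\cM_{k,n}=\Theta_{n-k}W_k^{\circ,\rm new}$.

\begin{prop}\label{prop:surj}
There is $l_0>m$ such that, for $l_0<k\le n$, every $w\in\cM_{k,n}$ equals $\alpha_n(z)$ for some $z\in\bH[1/p]$ with $\|z\|_n\ll1$.
\end{prop}
\begin{proof}
Let $m+1<k\le n$ and $w\in\cM_{k,n}$. Apply Lemma~\ref{lem:interp} and then $g_n^{-1}$. We get $x\in\cB$ with $\alpha_i(x)=\tr_iw$ for $m<i\le n$, with $(\psi-1)x\in N[1/p]$ and with $\|x\|_n\le p^c$. Then $p^c(\psi-1)x\in N_{n-1}$, and its class in $C_n$ depends only on $w$. This defines a homomorphism $\cM_{k,n}\to C_n$. If $w$ is in its kernel, we obtain the required $z$ by subtracting an element of $p^{-c}Y_n$ from $x$.

The group $\Gamma$ preserves the $D_{\le s}$, and its action is uniformly bounded for the norms $|\cdot|_\kappa$. By Proposition~\ref{prop:norms}, it is uniformly bounded for the $\|\cdot\|_n$. So $z$ exists for every $w$ in the $\Zp[\Gamma]$-module generated by the kernel, where the action on $\cM_{k,n}$ is twisted as in \S\ref{S:phigamma}. Let $A$ be the quotient of $\cM_{k,n}$ by this module.

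By Lemma~\ref{lem:gens}, $A/p^2A$ has bounded order. Hence there is $l_0$ such that, for $k>l_0$, a generator $\gamma$ of $\Gamma_{k-1}$ acts trivially on $A/p^2A$. On the other hand, $\cM_{k,n}=\bigoplus_{0<i<p}\zeta_{p^k}^i\Theta_{n-k}W_{k-1}^\circ$. On each coordinate of each summand, $\gamma-1$ acts as a scalar of valuation $1/(p-1)$. Therefore $pA\subset(\gamma-1)A\subset p^2A$, and so $pA=0$.
\end{proof}

\begin{prop}\label{prop:Cn}
There is $\lambda_1\in\QQ$ such that, for each sufficiently large $l$,
\[
\len\ker(C_n\to C_l)-\len\coker(C_n\to C_l)=\lambda_1n+O(1).
\]
Under (H.eigen), $\lambda_1=0$.
\end{prop}
\begin{proof}
\noindent\underline{\textbf{(Step 1)}} We construct functionals on $C_n$. Regard $D'$ as a Fr\'echet space of sections over $[a,\infty)$. The spaces $H_s=D'_{\le s}/(\psi-1)$ are finite dimensional, so $\psi-1$ has closed image on each $D'_{\le s}$. The $H_s$ form a finite chain of linear maps, which we decompose into intervals. This gives finitely many $b_i\in D'_{\le\sigma_i}$ and numbers $\sigma_i<\tau_i$, each a slope or $\infty$, with two properties:
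\begin{itemize}
\item for every $s$, the $b_i$ with $\sigma_i\le s<\tau_i$ form a basis of $H_s$;
\item if $\tau_i<\infty$, then $b_i\in(\psi-1)D'_{\le\tau_i}$.
\end{itemize}
Under (H.eigen) there are no $b_i$, by Lemma~\ref{lem:eigen}.

Let $\xi_i$ be the $b_i$-coordinate on $D'_{<\tau_i}/(\psi-1)$. The $b_j$ with $\sigma_j\ge\tau_i$ are independent modulo $D'_{<\tau_i}$. So by Hahn--Banach, $\xi_i$ extends continuously to $D'$ with $\xi_i(b_j)=\delta_{ij}$. It kills $D'_{<\sigma_i}$ and $(\psi-1)D'_{<\tau_i}$. All the $\xi_i$ extend continuously to $D'^I$ for some $I=[a,a']$. Put $I_1=[a,a'+1]$ and $I_2=[a,a'+2]$. For large $n$, Proposition~\ref{prop:norms}(i) gives
\begin{equation}\label{eq:xi}
|\xi_i(b)|\ll p^{-\sigma_in}|b|_{I,n},\qquad|\xi_i((\psi-1)x)|\ll p^{-\tau_in}|x|_{I_1,n}
\end{equation}
for $b\in D'^I$ and $x\in D'^{I_1}$. We obtain a map
\[
\xi:C_n\to\bigoplus_ip^{\lfloor\sigma_in\rfloor-c}\Zp\big/p^{\lfloor\tau_in\rfloor-c}\Zp,
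\]
where the denominator is $0$ if $\tau_i=\infty$.

We claim that the kernel and cokernel of $\xi$ have bounded exponent. By Lemma~\ref{lem:gens}, they then have bounded length. The $\xi_i$ with $\tau_i=\infty$ identify the spaces $C_n[1/p]$ for large $n$, compatibly with the transition maps. So the proposition follows from the claim, with
\[
\lambda_1=\sum_{\tau_i<\infty}(\tau_i-\sigma_i)-\sum_{\tau_i=\infty}\sigma_i .
\]

\noindent\underline{\textbf{(Step 2)}} We show that for $b\in\cB_{n-1}$ there is $x\in\cB_n$ with
\begin{equation}\label{eq:approx}
\|x\|_n\le\|b\|_{n-1},\qquad|x|_{I_1,n}\ll|b|_{I,n},\qquad\|b-(\psi-1)x\|_{n-1}\ll|b|_{I,n}.
\end{equation}
Work in the coordinates of \eqref{eq:coord}. For $w\in\pi^cA^+[1/p]^d$, put $Sw=\Pi_{\ge c}(P_n^{-1}\vp(w))$. Then $|Sw|_\infty\le|w|_\infty$ and $|Sw|_{a'+1}\ll|w|_{a'}$. Hence $|Sw|_{a'}\le p^{-1}|w|_{a'}$ if $c$ is large. So $w=\sum_{i\ge0}(X_nS)^i\Pi_{\ge c}b$ converges for $|\cdot|_{a'}$, with $|w|_{a'}\le|b|_{a'}$ and $|w|_\infty\le|b|_\infty$. The vector $y=Sw$ satisfies the first two bounds, and
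\[
b-\psi(P_ny)+X_ny=\Pi_{<c}b+\psi\big(P_n\Pi_{<c}(P_n^{-1}\vp(w))\big).
\]
For a series with terms of degree $<c$ only, the norm at one radius bounds the norms at all larger radii, up to a constant. This gives the third bound.

\noindent\underline{\textbf{(Step 3)}} We bound the kernel. Consider the $b\in\cB_{n-1}$ with $\xi_i(b)=0$ whenever $\tau_i=\infty$. For these, put
\[
\|b\|'=\max\big(\|b\|_{n-1},\ \max_{\tau_i<\infty}p^{\tau_in}|\xi_i(b)|\big).
\]
It suffices to show that if $\|b\|'\le1$, then $b=(\psi-1)\tilde x$ with $\tilde x\in\cB_n$ and $\|\tilde x\|_n\ll1$.

For $v\in D'_{\le s}$, the element $v-\sum\xi_i(v)b_i$ lies in $(\psi-1)D'_{\le s}$. By the open mapping theorem, there is a compact interval $I_3\supset I_2$ such that it has a preimage in $D'_{\le s}$ whose norm on $I_2$ is $\ll|v|_{I_3}$. By density, the same holds for $v\in D'^{I_3}_{\le s}$, with a preimage defined on $I_2$. Apply this to each component of $b$ in the basis $\be$. Then add $\xi_i(b)$ times a fixed preimage of $b_i$ in $D'_{\le\tau_i}$, for each $i$ with $\tau_i<\infty$. For large $n$, Proposition~\ref{prop:norms}(i) shows that we obtain $x\in D'^{I_2}$ with $(\psi-1)x=b$ on $I$ and $|x|_{I_2,n}\ll1$.

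Let $\epsilon>0$ and put $x'=U_n\Pi_{<u}U_n^{-1}x\in\cB_n$. For a suitable $u$ depending only on $\epsilon$, we have $|x-x'|_{I_1,n}\le\epsilon$, while $\|x'\|_n$ is bounded in terms of $\epsilon$. Apply \eqref{eq:approx} to $b-(\psi-1)x'$, whose norm $|\cdot|_{I,n}$ is $\ll\epsilon$. We get $x''\in\cB_n$, with $\|x''\|_n$ bounded in terms of $\epsilon$, such that $b'=b-(\psi-1)(x'+x'')$ has $\|b'\|_{n-1}\ll\epsilon$. On $I$ we have $b'=(\psi-1)(x-x'-x'')$, and $|x-x'-x''|_{I_1,n}\ll\epsilon$. So $\|b'\|'\ll\epsilon$ by \eqref{eq:xi}, with a constant independent of $\epsilon$. Fix $\epsilon$ so that $\|b'\|'\le p^{-1}$. Iterating gives $\tilde x$.

\noindent\underline{\textbf{(Step 4)}} We bound the cokernel. Truncate $p^{\lfloor\sigma_in\rfloor}b_i$ as in Step 3, in the basis $\bff U_{n-1}$. By \eqref{eq:xi}, we get $b_i'\in\cB_{n-1}$ with $\|b_i'\|_{n-1}\ll1$ whose images under $(\xi_j)_j$ form a basis of $\bigoplus p^{\lfloor\sigma_jn\rfloor}\Zp$. Put $x=g_n^{-1}(U_n\Pi_{<0}U_n^{-1}b_i')$. Then $x\in\cB_n$ and $\|x\|_n\ll1$. By Lemma~\ref{lem:gn}, $b_i'+(\psi-1)x$ lies in $N_{n-1}[1/p]$. After multiplication by a bounded power of $p$, it lies in $N_{n-1}$ and the term $(\psi-1)x$ does not affect its image under $\xi$. This proves the claim.
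\end{proof}

Put $\bK_n=\bH\cap\ker\alpha_n$ and $Z_n=\alpha_n(\bK_{n-1})$. On $\bH$ we have $\alpha_k=\tr_k\alpha_n$ for $m<k\le n$, so $\bK_n=Y_n^{\psi=1}$. By Proposition~\ref{prop:surj}, for $n>l_0$ the module $Z_n$ is a lattice in $W_n^{\rm new}$ that contains $p^cW_n^{\circ,\rm new}$.

\begin{corollary}\label{cor:model}
For each sufficiently large $l$, we have $\sum_{l<k\le n}\ind Z_k=d_nv_p(\det\alpha(M))+\lambda_1n+O(1)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:gn}, the sequence $0\to Y_k\to Y_{k-1}\to L_k\to0$ is exact. The operator $\psi-1$ maps it to $0\to N_{k-1}\to N_{k-2}\to L_{k-1}\to0$ and induces $\tr_{k-1}$ on the right. The snake lemma gives
\[
0\to Z_k\to L_k^{\rm new}\to C_k\to C_{k-1}\to L_{k-1}/\tr_{k-1}L_k\to0 .
\]
Hence $\ind Z_k=\ind L_k-\ind L_{k-1}+\len\ker(C_k\to C_{k-1})-\len\coker(C_k\to C_{k-1})$. Sum over $k$ and apply Propositions~\ref{prop:Ln} and~\ref{prop:Cn}.
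\end{proof}

\section{On the image of the dual exponential map}\label{S:exp}

\subsection{Relation between $\alpha_k$ and $\beta_k$}
Let $k>m+1$ and $u=k-m-1$. Then $W_k^{\rm new}=\bigoplus\zeta_{p^k}^iW_{m+1}$, where $0<i<p^u$ and $p\nmid i$. Let $\partial_k$ be the automorphism that multiplies the $j$-th coordinate of the $i$-th summand by $(i/p^k)^{h_j}/h_j!$. Thus
\begin{equation}\label{eq:det}
v_p(\det{}_{\Qp}\partial_k)=-(d_k-d_{k-1})\sum_{j\in J}\big(kh_j+v_p(h_j!)\big).
\end{equation}
Put $\varepsilon_k=\partial_k^{-1}(1-\tr_{k-1})\beta_k-(1-\tr_{k-1})\alpha_k$.

\begin{lem}\label{lem:symbol}
We have $|\alpha_k(x)|\ll|x|_k$ and $|\varepsilon_k(x)|\ll p^{-k}|x|_k$. If $k\le n$ and $\|x\|_n\le1$, then $\varepsilon_k(x)\in p^{k-c}\cM_{k,n}$.
\end{lem}
\begin{proof}
Write $x=\sum_{0\le i<p^u}(1+\pi)^i\vp^u(x_i)$. By \eqref{eq:digits} and Lemma~\ref{lem:growth}, $|x_i|_{m+1}\ll|x|_k$. We have
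\[
\iota_k(x)=\sum_i\zeta_{p^k}^i\exp(it/p^k)\,\iota_{m+1}(x_i).
\]
For $0\le r\le h_j$, let $x_{ijr}$ be the coefficient of $t^{r-h_j}v_j$ in $\iota_{m+1}(x_i)$, so that $|x_{ijr}|\ll|x|_k$. The $j$-th coordinates of $\alpha_k(x)$ and $\varepsilon_k(x)$ are
\[
\sum_i\zeta_{p^k}^ix_{ij0}\qquad\text{and}\qquad\sum_{p\nmid i}\zeta_{p^k}^i\sum_{r=1}^{h_j}\frac{h_j!}{(h_j-r)!}\Big(\frac{p^k}i\Big)^rx_{ijr}.
\]
This gives the first two bounds. Since $\varepsilon_k$ maps $D_{\le s}$ into $W_{k,\le s}$, the last assertion follows from Proposition~\ref{prop:norms}(ii).
\end{proof}

For $n\ge l>l_0$, define maps on $\bH$ by
\[
\beta_n^{>l}=(1-\tr_l)\beta_n,\qquad\alpha_n'=\alpha_n+\sum_{l<k\le n}\varepsilon_k=\alpha_l+\Big(\bigoplus_{l<k\le n}\partial_k^{-1}\Big)\beta_n^{>l}.
\]
Let $\bK_n'\subset\bH$ be the kernel of $\alpha_n'$.

\begin{prop}\label{prop:perturb}
If $l$ is large enough, then for all $n\ge l$ we have $\alpha'_{n+1}(\bK'_n)=Z_{n+1}$, and $\|z\|_n\le1$ for $z\in\bK_n'$.
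\end{prop}
\begin{proof}
In this proof, the constants do not depend on $l$. Let $\cM=\bigoplus_{l_0<k\le n}\cM_{k,n}$. Both $\alpha_n$ and $\alpha_n'$ map $\bK_{l_0}[1/p]$ to $\cM[1/p]$. By Proposition~\ref{prop:surj}, each element of $\cM$ has a preimage under $\alpha_n$ with $\|z\|_n\ll1$. By Lemma~\ref{lem:symbol}, $\alpha_n'-\alpha_n$ maps the unit ball of $\|\cdot\|_n$ into $p^{l-c}\cM$. So for large $l$, successive approximation gives preimages with $\|z\|_n\ll1$ under $\alpha_n'$ as well.

Let $z\in\bK_n$. Then $\|z\|_n\le1$ by Lemma~\ref{lem:gn}, so $\alpha_n'(z)\in p^{l-c}\cM$. Hence there is $z'\in\bK_n'$ with $\|z-z'\|_n\le p^{c-l}$. In particular $\bK_n\subset\bK_n'+p^{l-c}\bK_{l_0}$. The quotients $\bK_{l_0}/\bK_n$ and $\bK_{l_0}/\bK'_n$ are free over $\Zp$ of the same finite rank. Comparing indices gives
\begin{equation}\label{eq:congruent}
\bK_n+p^{l-c}\bK_{l_0}=\bK_n'+p^{l-c}\bK_{l_0}.
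\end{equation}
So every element of $\bK_n'$ is congruent modulo $p\bK_n'$ to one of the $z'$ above, and these have $\|z'\|_n\le1$. As $\|\cdot\|_n$ is bounded on $\bH$, it is at most $1$ on $\bK_n'$.

Recall that $|z|_{n+1}\le1$ on $\bH$. By \eqref{eq:congruent} and Lemma~\ref{lem:symbol}, the modules $\alpha'_{n+1}(\bK_n')$ and $Z_{n+1}$ agree modulo $p^{l-c}W_{n+1}^{\circ,\rm new}$. For large $l$, this lattice lies in $pZ_{n+1}$. So they are equal, by Nakayama's lemma.
\end{proof}

\subsection{The contribution of the first layers}
Fix $l$ so large that Corollary~\ref{cor:model} and Proposition~\ref{prop:perturb} hold. We also require that $H^0(F_n,V)$, $\Dcris(V|_{G_{F_n}})$ and $H^2_{\rm Iw}(F,\T)^{\Gamma_n}$ do not depend on $n\ge l$. Let $\bH_n\subset\bH$ be the kernel of $\beta_n^{>l}$.

\begin{defn}
Let $\cV$ be a finite dimensional $\Qp$-vector space with an increasing filtration $\cV_{\le s}$ whose jumps lie in $\QQ_{\ge0}$. Let $(u_i)$ be an adapted basis, with $u_i$ of degree $a_i$. A sequence of lattices \emph{follows the filtration} if its $n$-th term lies between $p^c$ and $p^{-c}$ times $\bigoplus p^{\lfloor a_in\rfloor}\Zp u_i$.
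\end{defn}

The index of such a sequence in a fixed lattice is $n\sum a_i+O(1)$. Its image under a surjection follows the image filtration.

Let $\gamma$ generate $\Gamma_l$, and let $\Phi=\prod(\chi(\gamma)^h\gamma-1)$, where $h$ runs over the set $\{0\}\cup\{h_j:j\in J\}$. Then $\alpha_l$ and $\pr_l$ factor through $\bH/\Phi$. Put $\cV=(\bH/\Phi)[1/p]=D^{\psi=1}/\Phi$.

For $s\ge0$, let $\Delta_s=D/D_{\le s}$, and let $\mathbf F_s$ be the image of $D^{\psi=1}$ in $\Delta_s^{\psi=1}/\Delta_s^{\vp=1}$. It has finite codimension, because $D_{\le s}/(\psi-1)$ is finite dimensional. By Theorem~\ref{thm:KPX}, it is free of rank $d_l\,\#\{j:s_j>s\}$ over the B\'ezout domain $\mathcal H$. We put $\cV_{\le s}=\ker(\cV\to\mathbf F_s/\Phi)$ for $s\ge0$, and $\cV_{\le s}=0$ for $s<0$.

\begin{prop}\label{prop:ray}
The images of the $\bH_n$ in $\cV$ follow this filtration.
\end{prop}
\begin{proof}
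Let $s\ge0$ be less than $s_d$, and let $s'$ be the least slope greater than $s$. We have $\Phi\bH_n\subset\bK_n'$. By Propositions~\ref{prop:perturb} and~\ref{prop:norms}(ii), the image of $\bigcup_np^{-\lfloor s'n\rfloor}\Phi\bH_n$ in $\Delta_s^{\psi=1}$ is bounded on every compact annulus. By the open mapping theorem, the norms on these annuli induce the canonical topology of the free $\mathcal H$-module $\Delta_s^{\psi=1}/\Delta_s^{\vp=1}$.

The map $\Phi:\mathbf F_s\to\Delta_s^{\psi=1}/\Delta_s^{\vp=1}$ is an injection of finite free $\mathcal H$-modules, hence a closed embedding. So the image of $\bigcup_np^{-\lfloor s'n\rfloor}\bH_n$ is bounded in $\mathbf F_s$, and therefore in $\cV/\cV_{\le s}$. This holds for all $s$, so the image of $\bH_n$ lies in $p^{-c}\bigoplus p^{\lfloor a_in\rfloor}\Zp u_i$.

It remains to compare indices. On the one hand,
\[
\sum a_i=\int_0^\infty\dim(\mathbf F_s/\Phi)\,ds=\deg\Phi\cdot d_l\sum_js_j=\deg\Phi\cdot d_ld'.
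\]
On the other hand, $\bH/\bH_n$ is a lattice in $\ker(\tr_l|W_n)$, of full rank by Proposition~\ref{prop:perturb}. On this space $\gamma$ has characteristic polynomial $((X^{p^{n-l}}-1)/(X-1))^{d_ld'}$. So $\bH/(\bH_n+\Phi\bH)$ has length $\deg\Phi\cdot d_ld'(n-l)$. The inclusion above therefore has bounded index.
\end{proof}

In particular $[\alpha_l(\bH):\alpha_l(\bH_n)]=\lambda_2n+O(1)$ for some $\lambda_2\in\QQ$.

\begin{corollary}\label{cor:beta}
We have
\[
\ind\beta_n^{>l}(\bH)=d_n\Big(v_p(\det\alpha(M))-\sum_{j\in J}\Big[h_j\Big(n-\frac1{p-1}\Big)+v_p(h_j!)\Big]\Big)+(\lambda_1-\lambda_2)n+O(1).
\]
\end{corollary}
\begin{proof}
Filter $\bK_l=\bK_l'$ by the $\bK_k'$. Proposition~\ref{prop:perturb} gives
\[
\ind\beta_n^{>l}(\bK_l)=\sum_{l<k\le n}\big(\ind Z_k+v_p(\det\partial_k)\big).
\]
Moreover $\beta_n^{>l}(\bH)/\beta_n^{>l}(\bK_l)\cong\bH/(\bK_l+\bH_n)\cong\alpha_l(\bH)/\alpha_l(\bH_n)$. Now use Corollary~\ref{cor:model}, formula \eqref{eq:det}, and the identity $\sum_{l<k\le n}k(d_k-d_{k-1})=d_n(n-\frac1{p-1})+O(1)$.
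\end{proof}

\section{Asymptotics of Tamagawa numbers}\label{S:tam}

Recall from \cite{FPR} the exact sequence
\begin{equation}\label{eq:BK}
0\to H^0(F_n,V)\to\Dcris(V|_{G_{F_n}})\to\Dcris(V|_{G_{F_n}})\oplus(F_n\otimes t(V))\to H^1_f(F_n,V)\to0.
\end{equation}
It identifies $\det_{\Zp}H^0(F_n,T)\otimes\det_{\Zp}^{-1}H^1_f(F_n,T)$ with $\Zp\Tam_{F_n,\omega_n}(T)\,\omega_n^{-1}$. This defines the Tamagawa number as a power of $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge l$. The sequence \eqref{eq:BK} is the direct sum of the same sequence over $F_l$ and of the isomorphism given by $\exp$ on the kernel of $\tr_l$. Write $\bar H_n=H^1_f(F_n,T)/\text{torsion}$ and $\cL_n=\ker(\tr_l|\cO_{F_n}\otimes\cL)$. Then
\[
v_p(\Tam_{F_n,\omega_n}(T))=\len H^1(F_n,T)_{\rm tors}+[\bar H_n:\bar H_l\oplus\exp\cL_n]+O(1).
\]
The group $H^1(F_n,T)_{\rm tors}$ is the quotient of $H^0(F_n,V/T)$ by its divisible part. The dual of $H^0(F_\infty,V/T)$ is finitely generated over $\Zp$. So the first term is $\lambda_0n+O(1)$, where $\lambda_0=\dim H^0(F_\infty,V)-\dim H^0(F_l,V)$.

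We compute the second term by local duality. Let $S=H^1(F_l,V^*(1))/H^1_f$, and let $S^\circ$ be the image of $H^1(F_l,\T)$ in $S$. The dual of $H^1_f(F_n,V)$ is $S\oplus\ker(\tr_l|W_n)$. The inverse different of $F_n$ is $p^{-n}(\zeta_p-1)\cO_{F_n}$. So the dual lattice of $\bar H_l\oplus\exp\cL_n$ is
\[
S^\circ\oplus p^{-n}(\zeta_p-1)\ker(\tr_l|W_n^\circ).
\]
The dual lattice of $\bar H_n$ is the image of $H^1(F_n,\T)$ under $(\mathrm{cor},(1-\tr_l)\exp^*)$. By Theorem~\ref{thm:CC} and the choice of $l$, we have $H^1(F_n,\T)=\pr_n\bH+\mathrm{res}\,H^1(F_l,\T)$. Hence this image projects onto $p^{-n}\beta_n^{>l}(\bH)$, and it meets $S$ in $\pr_l\bH_n+p^{n-l}S^\circ$. Therefore
\[
[\bar H_n:\bar H_l\oplus\exp\cL_n]=\ind\beta_n^{>l}(\bH)-\frac{d'(d_n-d_l)}{p-1}+[S^\circ:\pr_l\bH_n+p^{n-l}S^\circ].
\]
Apply Proposition~\ref{prop:ray} and the surjection $\cV\oplus S\to S$, with $S$ placed in degree $1$. This shows that the last index is $\lambda_3n+O(1)$ for some $\lambda_3\in\QQ$. Corollary~\ref{cor:beta} now gives the formula, with
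\[
\lambda=\lambda_0+\lambda_1-\lambda_2+\lambda_3 .
\]

Now assume (H.eigen). Then $\lambda_1=0$. By Lemma~\ref{lem:eigen} and duality, $H^0(F_\infty,V)=0$, so $\lambda_0=0$ and $H^2_{\rm Iw}(F,\T)$ is finite. It remains to show that $\lambda_2=\lambda_3$.

The module $\pr_l\bH$ has finite index in $S^\circ$. Since $(\gamma^{p^{n-l}}-1)/(\gamma-1)$ maps $\bH$ into $\bH_n$, we have $p^{n-l}\pr_l\bH\subset\pr_l\bH_n$. So the summand $p^{n-l}S^\circ$ does not affect $\lambda_3$. Moreover $\exp^*$ identifies $S$ with $W_l$. Thus $\lambda_2$ and $\lambda_3$ are determined by the filtrations $\alpha_l(\cV_{\le s})$ and $\beta_l(\cV_{\le s})$, and it suffices to show that both equal $W_{l,\le s}$.

By Lemma~\ref{lem:eigen}, $\cV_{\le s}$ is the image of $D_{\le s}^{\psi=1}$. Let $h$ be a positive integer greater than all the $h_j$, and let $y\in F_l[[t]]\otimes D_{\le s}^{[l,l]}$. Choose $x\in D^{[a,\infty)}_{\le s}$ with $\iota_k(x)\equiv\tr_ky\bmod t^h$ for all $k>m$. Then $(\psi-1)x\in t^hD_{\le s}$. By Lemma~\ref{lem:eigen}, $\psi-1$ is surjective on $t^hD_{\le s}$, so we may arrange that $\psi x=x$. Hence $\alpha_l$ and $\beta_l$ both map $D_{\le s}^{\psi=1}$ onto $W_{l,\le s}$.
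\end{proof}

\section{Comparison with earlier results}\label{S:compare}

Suppose that $V$ has a Hodge--Tate weight $\ge2$. Then $v_p(\Tam_{F_n,\omega_n}(T))$ is asymptotic to $-nd_n\sum(r_j-1)$. So the Tamagawa numbers tend to $0$, while the upper bounds of \cite{lei} tend to infinity. If all the weights are $\le1$, then $v_p(\Tam_{F_n,\omega_n}(T))/d_n$ tends to $\eta(T,\omega)$. This is therefore the best possible coefficient of $d_n$ in an upper bound.

For $T=\Zp(r)$ with $r\ge1$ and the standard $\omega$, we have $M=\vp^{-1}(\pi)\,\T\otimes\Ainf$ and $\eta(T,\omega)=0$. The factorial is then the one found by Bloch and Kato over unramified fields \cite[Theorem 4.2]{BK}. For crystalline $V$ over an unramified base, Benois and Berger \cite{BB} computed the ratio of the Tamagawa numbers of $T$ and $T^*(1)$ over $F_n$. Theorem~\ref{thm:main} describes each of the two separately.

\subsection{Modular forms}
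Let $f=\sum a_nq^n$ be a newform of even weight $k<p$, nebentypus $\varepsilon$ and level prime to $p$. Let $K$ be the field generated over $\Qp$ by its coefficients, and let $e=[K:\Qp]$. Let $T_f$ be a stable $\cO_K$-lattice in the associated representation, with weights $0$ and $1-k$. Let $T=T_f(j)$ with $1\le j\le k-1$. As in \cite{lei}, we take $\cL$ to be the image of the Fontaine--Laffaille lattice $\Dcris(T)$.

The case $j=k/2$, $v_p(a_p)\ge k/2$ is the example treated in \cite{laurent,lei}. The appendix of \cite{LLZ} relates the Tamagawa numbers of $T_f(j)$ to the defect in an inequality for Shafarevich--Tate groups.

\begin{prop}
If $v_p(a_p)\ge1$, then $\eta(T,\omega)=e(k-2)p/(p^2-1)$, and \eqref{eq:modular} holds.
\end{prop}
\begin{proof}
Twisting within the range $1\le j\le k-1$ does not change $\alpha$ or $M$. So we may take $j=1$ and $\T=T_f^*$ to compute $\eta$. Dualize the basis given by \cite[Proposition V.2.3]{Ber04} (see \cite[\S3.1]{LLZ}). The Wach module of $\T$ then has an $\cO_K[[\pi]]$-basis with
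\[
\bff_1=-\varepsilon(p)\vp(\bff_2),\qquad\bff_2=u\,q_1^{k-1}\vp(\bff_1)+a_p\vp(\bff_2),
\]
where $u\in(A^+)^\times$ and $\bff_2$ reduces modulo $\pi$ to a basis of $\Fil^0\Dcris(\T)$. We use this module as $N$ in the second part of Proposition~\ref{prop:Ln}.

Let $R_n=\cO_K\otimes\cO_{F_n}$ and $\varpi_n=\zeta_{p^n}-1$, and regard $\alpha_n$ as a map $N\to R_n$. We have $\alpha_1(\bff_1,\bff_2)=(-\varepsilon(p),a_p)$. By induction, $\alpha_n(\bff_1,\bff_2)$ is congruent modulo $p$ to $(x_n,0)$ for odd $n$ and to $(0,x_n)$ for even $n$. Here $x_n$ is a unit times an element of $\cO_{F_n}$ of valuation
\[
(k-1)\sum_{0<i<n,\ i\text{ odd}}p^{-i}<1 .
\]

We claim that $N_n$ has a basis $y_1,y_2$ with $y_i\equiv\pi^{\delta_i}\bff_i$ modulo $(p,\pi^{\delta_i+1})N$. Here $\delta_1$ and $\delta_2$ are the sums of the $d_i$ over the odd and over the even $i\in(m,n]$. This is clear for $n=m$. Suppose that it holds for $n$, and that $n+1$ is odd; the other case is symmetric. Then $\delta_1\le\delta_2<d_{n+1}$. So $\alpha_{n+1}(y_1)$ is a unit times $x_{n+1}\varpi_{n+1}^{\delta_1}$, while $\alpha_{n+1}(y_2)\in x_{n+1}\varpi_{n+1}^{\delta_2+1}R_{n+1}$. Hence $N_{n+1}$ has a basis $q_{n+1}y_1$, $y_2-wy_1$ with $w\in\pi^{\delta_2-\delta_1+1}\cO_K[[\pi]]$. This proves the claim.

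The same computation shows that $L_{n+1}=x_{n+1}\varpi_{n+1}^{\delta_1}R_{n+1}$, where $\delta_1=d_{n-1}+d_{n-3}+\cdots$. By Proposition~\ref{prop:Ln},
\[
v_p(\det\alpha(M))=e\,\frac{(k-1)p+1}{p^2-1},
\]
which gives the value of $\eta$. The Frobenius eigenvalues on $\Dcris(T_f)$ have complex absolute value $p^{(k-1)/2}$, and $k$ is even. So (H.eigen) holds, and \eqref{eq:modular} follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rk:lei}\upshape
Take $k=4$, $j=1$, $e=1$, $a_p=0$ and $p\ge5$. Then $v_p(\Tam_{F_n,\omega_n}(T))=2p^n/(p+1)+O(1)$. The left-hand side is an integer, so the bounded term does not converge.

In this example \cite[Corollary 5.8]{lei}, in the arXiv version and with $r=1$ and $s_1=0$, would give the smaller upper bound $p^{n-1}+O(1)$. So that statement needs a correction. The discrepancy appears to come from the proof of \cite[Proposition 4.11]{lei}, where $1\otimes\vp^n$ is moved past the twist by $t^m$ without the factor $p^{mn}$. Our proofs do not rely on the results of \cite{lei}.
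\end{remark}

\end{document}
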